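# Adaptability and Non-exploitability Select Cooperation Globally in Repeated Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study equilibrium selection among algorithms for repeated games, when users drift toward the algorithms that earn more. For every symmetric two-player game and every countable class of *recoverable* opponents, we construct one algorithm (FBR) that best responds subject to a fairness constraint. Recoverable opponents include all Bounded Memory algorithms and the no-regret algorithm Hedge. We prove that if FBR starts with any share $\epsilon>0$ of any population drawn from the class, then the replicator dynamic converges to a state in which every match is Pareto efficient and fair. The welfare lost over all time is $O(\epsilon^{-1-\kappa})$, uniformly over games and populations. The designer may choose any $\kappa\in(0,1]$, and no algorithm achieves $\kappa=0$. An approximate guarantee survives finite horizons, complexity costs and continual mutation. To our knowledge, this is the first global selection theorem for repeated games that is not confined to a small family of strategies.

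## 1 Introduction

Repeated games have many equilibria, and so does the meta-game in which users choose algorithms to play for them. DiGiovanni and Tewari (2022) ask that an algorithm be *adaptable*, doing well against many kinds of opponents, and *non-exploitable*, giving no reward to those who insist on unfair bargains. Their algorithm LAFF has guarantees of both kinds.

They leave open how the two goals are best balanced, and which equilibrium users will reach. In their tournament, a bully paired with Q-learning is an equilibrium, just as LAFF paired with itself is. Yet in their replicator simulation LAFF takes over a pool of eight algorithms. Is this a property of that pool, or can one algorithm lead *every* population to cooperation? The question goes back to the ecological tournament of Axelrod (1984).

Chicken (Figure 1) shows the difficulty. Suppose Bullies always play action 2, while Followers yield to Bullies and alternate fairly with each other. The population settles at 60% Bullies, with mean reward $0.4$ instead of the achievable $0.625$. A newcomer that yields to Bullies only sustains them. A newcomer that offers the fair split to everyone and accepts nothing less earns $0.25$, and dies out. Our algorithm earns $1$ against Followers and yields to Bullies only part of the time. It earns more than $0.4$, and a Bully earns less than $0.625$ against it.

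| | action 1 | action 2 |
|---|---|---|
| **action 1** | 0.5, 0.5 | 0.25, 1 |
| **action 2** | 1, 0.25 | 0, 0 |

*Figure 1: Chicken.*

**Related work.** Adaptive algorithms for repeated games are usually analyzed one opponent at a time (Powers and Shoham, 2005; Crandall, 2014; DiGiovanni and Tewari, 2022). Learning equilibrium (Brafman and Tennenholtz, 2004) asks that algorithms be best responses to each other, but does not say how users get there.

The evolutionary theory is mostly negative or local. No pure strategy is evolutionarily stable in the repeated Prisoner's Dilemma (Boyd and Lorberbaum, 1987), and equilibria can be undone through neutral mutants (García and van Veelen, 2016). Noise or complexity costs make stable strategies efficient (Fudenberg and Maskin, 1990; Binmore and Samuelson, 1992). Against unrestricted opponents, a strategy needs at least half of the population to resist every invasion (Bendor and Swistak, 1997).

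The closest result is that of Dal Bó and Pujals (2020). They find strategies for the noisy Prisoner's Dilemma whose basin of attraction contains a neighborhood of fixed size, whatever the finite pool. They allow arbitrary opponents and trembles by all players, which we do not. In exchange, our result holds from every positive initial share and in every symmetric game. Earlier analyses of the global dynamics treat particular families, such as zero-determinant strategies (Akin, 2016) or four fixed strategies (Ramazi and Cao, 2019).

We borrow several ideas.

- Our fairness constraint is the inequality form of the relation enforced by generous zero-determinant strategies (Stewart and Plotkin, 2013; Akin, 2016).
- Self-play uses the secret handshake of Robson (1990).
- Recoverability is a vector-valued variant of the notion of Ryabko and Hutter (2008).
- Our learner combines posterior sampling, as in Leike et al. (2016), with the technique of exhausting information from Aumann and Maschler (1995).
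- The outcome sets below are close to the menus of Arunachaleswaran et al. (2024).

**Contributions.** We propose Fair Best Response (FBR). Against each opponent in its class, FBR does nearly as well as any algorithm that avoids being exploited by that opponent (Theorem 1). Our main result is that this rule selects efficient and fair play from every initial population containing it, with a bound on lost welfare that depends on neither the game nor the pool (Theorem 2). The proof rests on a Lyapunov function built from the Lagrange multipliers of the fairness constraint. We then treat perturbations (Theorem 3), show that the exponent cannot be improved to one (Theorem 4), and show that recoverability, countability and symmetry cannot be dropped (Proposition 1).

## 2 Preliminaries

### 2.1 Setup and Opponent Classification

Two players repeat a symmetric game with a finite action set of size at least two. A player who plays $a$ against $b$ receives $R(a,b)\in[0,1]$. Actions are observed. An *algorithm* maps histories, seen from its own side, to mixed actions. It may randomize privately and is not told which seat it occupies. An asymmetric game fits this model if both players take both roles in each round and receive the average reward.

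The egalitarian bargaining value is
$$\mu_E:=\max_{a,b}\tfrac12\big(R(a,b)+R(b,a)\big).$$
Both players obtain it by alternating between a maximizing pair $(a^*,b^*)$ and $(b^*,a^*)$. We measure *losses* relative to this value. The loss vector in round $n$ is
$$\ell_n:=\big(\mu_E-R(a_n,b_n),\ \mu_E-R(b_n,a_n)\big).$$
Each coordinate lies in the interval $[\mu_E-1,\mu_E]$, and the two coordinates have a nonnegative sum. We write $\|\cdot\|$ for the maximum norm.

Let $\bar\ell_n$ be the average over $n$ rounds, and let $\gamma_n(A,B)$ be its expectation when $A$ meets $B$. If $\gamma_n(A,B)$ converges, we call the limit the *outcome* and write it as $(L(A,B),L(B,A))$. Thus
$$L(A,B)+L(B,A)\ge0.\tag{1}$$
Let $B|h$ be the continuation of $B$ after history $h$.

**Definition 1.** $B$ is **recoverable** if for all histories $h,h'$, every algorithm $A$ and every $\delta>0$, there is an algorithm $A'$ with
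$$\limsup_n\|\gamma_n(A',B|h')-\gamma_n(A,B|h)\|\le\delta .$$

In words, nothing done to $B$ in finite time is irreversible. Recovery may be arbitrarily slow. Appendix A verifies the definition for the following opponents.

1. *Communicating finite-state algorithms.* The mixed action depends on a state from a finite set. The state is updated deterministically from the last pair of actions, and the opponent can steer it from any value to any other in finite expected time. Examples are Tit-for-Tat, Win-Stay Lose-Shift and every *Bounded Memory* algorithm. The latter condition on the last $K$ action pairs, for some $K$, and give every action positive probability.
2. *Hedge* with step size $n^{-1/2}$.
3. *Fixed sequences* of actions.

Grim trigger is not recoverable, but its noisy memory-one version is.

A **class** $\mathcal C$ is a countable set of recoverable algorithms whose self-play outcomes exist. A **pool** is a finite or infinite subset of $\mathcal C$ in which all pairwise outcomes exist. Outcomes between finite-state algorithms always exist, because their play is a finite Markov chain. For example, the communicating finite-state algorithms with computable probabilities form a class, and every subset of it is a pool.

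### 2.2 Fair Outcomes

Define
$$d_B(y):=\inf_A\limsup_n\|\gamma_n(A,B)-y\|,\qquad P(B):=\{y\in\mathbb R^2: d_B(y)=0\}.$$
The set $P(B)$ describes what can be achieved against $B$. It is compact and convex, lies in $\{y_1+y_2\ge0\}$, and contains every outcome against $B$. If $B$ is recoverable, then $d_{B|h}=d_B$ for all $h$.

Fix $\lambda\in(0,1/3]$ and put $\kappa:=\lambda/(1-2\lambda)\in(0,1]$. A loss vector $y$ is **fair** (to player 1) if
$$\psi(y):=y_2-\lambda y_1\ge0.$$
That is, an opponent who makes us lose must bear at least a fraction $\lambda$ of that loss.

**Definition 2.** The **target** $y(B)=(\eta_B,\zeta_B)$ is the fair point of $P(B)$ with the smallest first coordinate. Ties are broken toward the largest second coordinate.

The target exists for $B\in\mathcal C$ because the self-play outcome is fair. It depends only on the set $P(B)$. Since $\zeta_B\ge\lambda\eta_B$ and $\zeta_B\ge-\eta_B$,
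$$\zeta_B\ge\lambda|\eta_B|.\tag{2}$$

**Example 2.1.** In Chicken, take $\lambda=1/3$. Against "always action 1," the target is to play action 2, with $y=(-3/8,3/8)$. Against "always action 2," it is to yield with frequency $5/11$, with $y=(45/88,15/88)$.

### 2.3 Objectives

An algorithm is *non-exploitable* by $B$ if $B$ earns at most $\mu_E$ against it in the long run.

Now add an entrant $F$ to a pool $\mathcal P$. A *population* $p$ is a distribution on $\mathcal P\cup\{F\}$. Put $L(A,p):=\sum_Bp_BL(A,B)$ and $\bar L(p):=\sum_Ap_AL(A,p)$. By (1), the mean loss $\bar L(p)$ is nonnegative. The replicator dynamic is
$$\dot p_A=p_A\big(\bar L(p)-L(A,p)\big).\tag{3}$$
Since $L$ is bounded, (3) has a unique solution in $\ell^1$, and the sums below may be differentiated term by term. We write $x(t):=p_F(t)$.

The entrant **succeeds** if its outcomes with itself and with the pool exist and, whenever $x(0)>0$, we have $\inf_tx(t)>0$ and $\bar L(p(t))\to0$. The **total loss** $\int_0^\infty\bar L(p(t))\,dt$ plays the role of regret for the whole population.

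## 3 Fair Best Response (FBR)

### 3.1 Description of Experts

**Script ($\phi_S$).** Fix two actions, called 1 and 2, and a password $\omega\in\{1,2\}^{\mathbb N}$. In round $2^k$, for $k\ge1$, play $\omega_k$. In the other rounds, mix uniformly between 1 and 2 until the players' actions differ in such a round. From then on the players use these rounds to alternate between $(a^*,b^*)$ and $(b^*,a^*)$, and whoever played 1 starts with $a^*$.

A *violation* is an action by the opponent that has probability zero under the script. We choose $\omega$ so that every member of $\mathcal C$ commits a violation almost surely. Appendix C shows that almost every $\omega$ will do.

**Guard ($\phi_G$).** Play an optimal mixed action of the zero-sum game $R(a,b)-R(b,a)$, whose value is zero. Against any action, the expected loss vector has $y_2\ge y_1$. Hence $y_2\ge|y_1|$, and the vector is fair.

**Learner.** Given finitely many candidate opponents, explore until no further experiment could move the posterior much. Then draw a candidate from the posterior and play for its target. If the candidates are communicating finite-state algorithms, also monitor the average loss and hand over to the Guard if it strays. Lemma 1 states the guarantee, and Appendix B gives the details.

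### 3.2 Algorithm

List $\mathcal C$ as $B_1,B_2,\dots$, with repetitions if it is finite. Let $T_1=1$. For each history $h$ of length $T_k$, let $\phi_{h,k}$ be the Learner for $B_1|h,\dots,B_k|h$ with tolerance $1/k$, and let $N_{h,k}\ge1$ be its threshold from Lemma 1. Put $T_{k+1}:=kT_k+\max_hN_{h,k}$.

> **Algorithm 1: FBR.** Start with $\phi_S$ active. In each round $n$:
> 1. Run the active expert.
> 2. If $\phi_S$ is active and the opponent has committed a violation, activate $\phi_G$.
> 3. If $n=T_k$, privately toss a coin with heads probability $1/k$. If it lands heads and $\phi_S$ is not active, activate $\phi_{h,k}$, where $h$ is the history so far.

From now on $F$ denotes FBR. It depends only on the game, $\mathcal C$ and $\lambda$. It knows neither the pool nor the population. It is not a member of $\mathcal C$, since it never violates the script.

## 4 Analysis

Full proofs are in the Appendix. The first lemma says that any finite set of recoverable opponents can be learned.

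**Lemma 1 (Learner Guarantee).** *Let $B_1,\dots,B_m$ be recoverable, with each $P(B_i)$ containing a fair point, and let $\delta>0$. There are an algorithm $S$ and a threshold $N$ such that $\|\gamma_n(S,B_i)-y(B_i)\|\le\delta$ for all $i$ and all $n\ge N$. If all $B_i$ are communicating finite-state, we may also require $\psi(\gamma_n(S,B))\ge-\delta$ for every algorithm $B$ and all $n\ge N$.*

The second lemma bounds the *advantage* $\Delta(A,B):=\eta_B-L(A,B)$ that $A$ has over the target when playing $B$.

**Lemma 2 (Advantage Bounds).** *Each $B\in\mathcal C$ has a multiplier $\sigma_B\in[0,1]$, equal to zero if $\eta_B\le0$, such that*
$$y_1-\eta_B\ge\sigma_B(y_2-\lambda\eta_B)\quad\text{for all }y\in P(B).\tag{4}$$
*For all $A,B$ in a pool,*
$$\Delta(A,B)\le(1+\lambda)\sigma_B\eta_B,\tag{5}$$
$$\Delta(A,B)\le\sigma_B\big(\lambda\eta_B-(1-\lambda)\eta_A\big)\quad\text{if }\eta_A>0.\tag{6}$$

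**Theorem 1 (Adaptability and Non-exploitability).**

*(a) $L(F,F)=0$, and $\gamma_n(F,B)\to y(B)$ for every $B\in\mathcal C$.*

*(b) If $\mathcal C$ consists of communicating finite-state algorithms, then $\liminf_n\inf_B\psi(\gamma_n(F,B))\ge0$, where the infimum is over all algorithms.*

By (a) and (2), no member of $\mathcal C$ exploits FBR. In case (b) no algorithm at all does, even one that knows the password, so FBR is in learning equilibrium with itself.

Inequality (4) shows that FBR balances the two goals almost perfectly. If $\eta_B\le0$, FBR is an exact long-run best response to $B$. If $\eta_B>0$, every $A$ that $B$ does not exploit has $L(A,B)\ge(1-\lambda)L(F,B)$.

We now state the main result.

**Theorem 2 (Global Selection).** *Fix any symmetric game, any class and any pool $\mathcal P$ in it. Let $p(t)$ solve (3) from any population with $x(0)=\epsilon>0$. Then:*

*(a) $x(t)\ge\epsilon\,(\kappa\epsilon)^{1+3\kappa}$ for all $t$.*

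*(b) The total loss satisfies*
$$\int_0^\infty\bar L(p(t))\,dt\le\frac2\lambda\,\epsilon^{-1-\kappa}.$$

*(c) $p(t)$ converges in $\ell^1$ to a population $p^*$. Any two algorithms in its support earn exactly $\mu_E$ against each other, and no algorithm in $\mathcal P\cup\{F\}$ earns more than $\mu_E$ against one of them.*

*(d) If $(0,0)\notin P(B)$ for every $B\in\mathcal P$, then $x(t)\to1$.*

Part (d) applies to every pool of Bounded Memory algorithms in Chicken and in the Prisoner's Dilemma. In these games each action forms an inefficient pair with some reply, and a Bounded Memory opponent plays that reply with probability bounded away from zero. So FBR takes over the entire population, from any positive share.

*Proof Sketch.* Track the ratio of each algorithm's share to FBR's. An algorithm can gain on FBR only in matches with opponents $B$ that have $\sigma_B>0$. These are the bullies to which FBR refuses to yield completely. By (6), such bullies do badly against one another, so their mass relative to FBR, weighted by $\sigma$, decreases. The rate of decrease is proportional to the advantage they hand to everyone else. The total advantage ever handed out is therefore logarithmic in $1/\epsilon$. Meanwhile, by (2), every algorithm with a nonzero target loses ground steadily in its matches with FBR. $\square$

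Exact ties matter in (3), so one might fear that small costs or recurring mutants would undo the result. To address this, take a finite pool and consider
$$\dot p_A=p_A\Big(\sum_Bp_B\tilde L(B,p)-\tilde L(A,p)\Big)+\nu\big(q_A(t)-p_A\big).\tag{7}$$
Here $\tilde L$ is a perturbed loss matrix and $\nu\in(0,1]$ is a mutation rate. The distribution of mutants $q(t)$ is piecewise continuous and may be chosen adversarially.

**Theorem 3 (Robust Selection).** *Suppose $x(0)\ge\epsilon>0$, $q_F(t)\ge\epsilon$ for all $t$, and $|\tilde L-L|\le\nu\epsilon/4$ entrywise. Then for all $t>0$,*
$$\frac1t\int_0^t\bar L(p(s))\,ds\le2\lambda+\frac{4\sqrt\nu+2/t}{\lambda\epsilon}.$$

For instance, $\tilde L$ may be the loss in matches of a sufficiently large finite length, plus a small complexity cost charged to FBR. For small $\lambda$ and rare mutation, the population is then nearly efficient almost all of the time.

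## 5 Lower Bounds

Theorem 2(b) achieves every exponent greater than one. No algorithm achieves exponent one.

**Theorem 4.** *There is a Prisoner's Dilemma with the following property. Let $E$ be any entrant whose outcomes exist against itself and against memory-one algorithms with rational probabilities. Then there are $C,c>0$ and a pool of at most two Bounded Memory algorithms such that, for all small $\epsilon$, some population in which $E$ has share $\epsilon$ has total loss at least $C\epsilon^{-1-c}$.*

Success also requires non-exploitability and a basic form of adaptability, and none of our three restrictions can simply be removed.

**Proposition 1.**

*(a) If $E$ succeeds against a single algorithm $B$, then $L(E,E)=0$, $L(B,E)\ge0$ and $L(E,B)\le L(B,B)$.*

*(b) In some symmetric game, no entrant succeeds against every finite-state algorithm, if non-recoverable ones are allowed.*

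*(c) In the same game, no entrant succeeds against all of the uncountably many recoverable algorithms.*

*(d) In some asymmetric game with roles fixed for the whole match, no entrant succeeds against every algorithm that plays a constant action in each role. This holds whether fitness is the average or the minimum over the two roles.*

The minimum over roles is the fitness used in the simulation of DiGiovanni and Tewari (2022). By (d), the takeover they observed cannot extend to all pools in asymmetric games. By Theorem 2, a suitable algorithm does achieve it against all Bounded Memory pools from a given class in Chicken and the Prisoner's Dilemma.

## 6 Discussion

Adaptability and non-exploitability conflict within a single match, but in a population they work together. Adaptability lets FBR earn the most from exploitable algorithms, so bullies cannot outgrow it by preying on them. Non-exploitability, together with efficient self-play, then lets it displace the bullies. The password gives FBR's copies no better terms than it gives Tit-for-Tat. It only keeps two copies from experimenting on each other.

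Our results have several limitations. FBR is an existence construction, and we give no bound on its computation or on how long a match must last. Its class must be fixed in advance, which Proposition 1(c) shows is unavoidable in some form. Opponents may be noisy, but FBR's own actions are executed without error. Theorem 1(b) is proved only for finite-state classes. Extensions to other selection dynamics, to finite populations and to more than two players remain open.

---

# Appendix

## A Details on the Formal Setting

Two algorithms can be mixed by an initial private coin, so $d_B$ is convex. It is also 1-Lipschitz. Hence $P(B)$ is a closed convex subset of the convex hull of the loss vectors. Definition 1 gives $d_{B|h}=d_B$ directly, and it shows that $B|h$ is recoverable whenever $B$ is. We now check the three examples.

*Communicating finite-state algorithms.* Let $D$ bound the expected steering times. Let $A'$ steer $B$ from its state after $h'$ to its state after $h$, and then start $A$. The two values of $\gamma_n$ differ by at most $D/n$. A Bounded Memory algorithm is communicating, because any given sequence of $K$ action pairs occurs with probability bounded below when the opponent plays its half.

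*Hedge.* In round $n$ it plays $b$ with probability proportional to $\exp\big(n^{-1/2}\sum_{r<n}R(b,a_r)\big)$. Let $A'$ privately simulate a match between $A$ and $B|h$, and copy the moves of $A$. The real and simulated opponents see the same moves, apart from finite prefixes. Their exponents in round $n$ therefore differ by $O(n^{-1/2})$, and so do the expected losses.

*Fixed sequences.* Let $A'$ wait, or skip ahead by simulation, for the difference in length between $h$ and $h'$. The two values of $\gamma_n$ differ by $O(1/n)$.

## B Proof of Lemmas 1 and 2

### Proof of Lemma 1

Fix a small $\xi>0$.

*Step 1: exhausting information.* Let the opponent be drawn uniformly from $B_1,\dots,B_m$, and let $w_n$ be the posterior after $n$ rounds. It is a function of the history alone, and it is a martingale under every algorithm. Choose an algorithm $S_0$ and a time $n_0$ for which $\mathbb E\|w_{n_0}\|_2^2$ is within $\xi^2$ of its supremum over all algorithms and times. Write $h$ for the history at time $n_0$, and put $w:=w_{n_0}$.

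Suppose that for each $h$ we choose a continuation $A_h$ and a $[-1,1]$-valued function $f_h$ of finitely many further rounds. Let $e_i(h)$ be the expectation of $f_h$ when $A_h$ meets $B_i|h$. We claim that for all $i,j$,
$$\mathbb E\big[w(i)\,w(j)\,|e_i(h)-e_j(h)|\big]\le2\xi.\tag{8}$$
To see this, play $S_0$ and then $A_h$ up to a time $n$ by which every $f_h$ is determined. By the martingale property and the choice of $S_0$,
$$\mathbb E\|w_n-w\|_2^2=\mathbb E\|w_n\|_2^2-\mathbb E\|w\|_2^2\le\xi^2.$$
Put $e(h):=\mathbb E[f_h\mid h]$. Since $w(i)e_i(h)=\mathbb E[f_hw_n(i)\mid h]$, we get
$$\mathbb E\big[w(i)|e_i(h)-e(h)|\big]\le\mathbb E|w_n(i)-w(i)|\le\xi.$$
The triangle inequality gives (8).

*Step 2: identifying the outcome set.* Draw $J$ from $w$. When the opponent is $B_i$, the probability that $J=j$ is $\pi_{ij}:=m\,\mathbb E[w(i)w(j)]$, which is symmetric in $i$ and $j$.

Suppose $P(B_i)\ne P(B_j)$, say $y\in P(B_i)\setminus P(B_j)$. Put $d:=d_{B_j}(y)>0$, which does not depend on $\xi$. By recoverability, for each $h$ there is an $A_h$ with $\limsup_n\|\gamma_n(A_h,B_i|h)-y\|<d/3$, while necessarily $\limsup_n\|\gamma_n(A_h,B_j|h)-y\|\ge d$. So at some horizon, depending on $h$, these two vectors differ by at least $d/3$ in some coordinate. Let $f_h$ be that coordinate of the average loss. Then (8) gives $\pi_{ij}\le6m\xi/d$.

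Targets depend only on outcome sets. Hence there is a constant $C$, independent of $\xi$, with
$$\Big\|\sum_j\pi_{ij}y(B_j)-y(B_i)\Big\|\le C\xi .$$

*Step 3: playing for the target.* For each $h$ and $j$, choose $A_{h,j}$ with
$$\limsup_n\|\gamma_n(A_{h,j},B_j|h)-y(B_j)\|\le3\xi.\tag{9}$$
Let $S$ run $S_0$ for $n_0$ rounds, draw $J$, and continue with $A_{h,J}$. If $h$ is impossible under every candidate, take $J=1$. Against $B_i$, the expected average over the next $n$ rounds is
$$m\sum_j\mathbb E\big[w(i)w(j)\,\gamma_n(A_{h,j},B_i|h)\big].$$
By (8), replacing $B_i|h$ with $B_j|h$ in each term changes this by at most $2m^2\xi$. There are finitely many $h$, and the first $n_0$ rounds are asymptotically negligible. Hence
$$\limsup_n\|\gamma_n(S,B_i)-y(B_i)\|\le(2m^2+3+C)\xi.$$
Taking $\xi$ small proves the first claim.

*Step 4: monitoring.* Suppose the candidates are communicating finite-state. We make a particular choice of $A_{h,j}$. Take an algorithm $A$ and a length $r\ge2D/\xi$ with $\|\gamma_r(A,B_j)-y(B_j)\|\le\xi/2$. Repeatedly steer $B_j$ to its initial state and run a fresh copy of $A$ for $r$ rounds.

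After the first arrival the cycles are i.i.d. So against $B_j|h$, the realized average converges almost surely to a point within $\xi$ of $y(B_j)$. Choose $n_1\ge1$, common to all $h$ and $j$, such that with probability at least $1-\xi$ this average stays within $2\xi$ of $y(B_j)$ from round $n_1$ on. Let $A_{h,j}$ switch permanently to the Guard at the first round, from $n_1$ on, at which this fails. Then (9) holds.

Now let the opponent be arbitrary. We have $|\psi(\ell_n)|\le2$. Also $\psi\ge-3\xi$ at every point within $2\xi$ of the fair point $y(B_j)$. So within $n$ rounds, the sum of $\psi$ up to the switch is at least $-3\xi n-2(n_0+n_1)$. Every later round has nonnegative conditional expectation. Thus
$$\psi(\gamma_n(S,B))\ge-3\xi-2(n_0+n_1)/n$$
for all $B$, which proves the second claim. $\square$

### Proof of Lemma 2

First note that every $y\in P(B)$ with $y_1<0$ is fair, because $y_2\ge-y_1>0$.

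If $\eta_B\le0$, it follows that $y_1\ge\eta_B$ on all of $P(B)$. This is (4) with $\sigma_B=0$.

If $\eta_B>0$, the open convex wedge $W=\{y_1<\eta_B,\ y_2>\lambda y_1\}$ is disjoint from $P(B)$. Choose a nonzero functional $\alpha y_1-\beta y_2$ whose infimum on $P(B)$ is at least its supremum on $W$. The wedge is unbounded in the directions $(0,1)$ and $(-1,-\lambda)$. So $\beta\ge0$ and $\alpha\ge\lambda\beta$, which forces $\alpha>0$. Its apex is $(\eta_B,\lambda\eta_B)$, so (4) holds with $\sigma_B=\beta/\alpha$.

The self-play outcome $(s,s)$ is fair, so $s\ge\eta_B$. Applying (4) to it gives $\sigma_B\le(s-\eta_B)/(s-\lambda\eta_B)<1$.

Now apply (4) to $(L(A,B),L(B,A))\in P(B)$. This gives
$$\Delta(A,B)\le\sigma_B\big(\lambda\eta_B-L(B,A)\big).\tag{10}$$
If $\Delta(A,B)\le0$, then (5) is trivial. Otherwise (1) gives $-L(B,A)\le L(A,B)<\eta_B$, and (5) follows from (10).

For (6), let $\eta_A>0$. If $\eta_B\le0$, then $\sigma_B=0$ and (10) suffices. If $\eta_B>0$, then $L(A,B)\ge0$ by the first remark. So (4), applied to $(L(B,A),L(A,B))\in P(A)$, gives
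$$L(B,A)\ge\eta_A+\sigma_A\big(L(A,B)-\lambda\eta_A\big)\ge(1-\lambda)\eta_A.$$
Substituting this in (10) proves (6). $\square$

## C Proof of Theorem 1

*The password.* Draw $\omega$ uniformly at random and let player 1 follow the script. Play before round $2^k$ does not depend on $\omega_k$, so a fixed opponent matches $\omega_k$ with conditional probability at most $1/2$. It therefore commits a violation almost surely. By Fubini's theorem and the countability of $\mathcal C$, almost every $\omega$ works for the whole class. Fix one.

*Losses under the script.* Against any opponent, the expected number of symmetry-breaking rounds is at most 2. There are at most $\log_2n$ password rounds among the first $n$, and the alternating rounds cancel in pairs. Allow one unpaired round and one violating round. Then the loss vector summed over the scripted rounds has expected norm at most $\log_2n+4$. In self-play there are no violations, so $L(F,F)=0$.

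*The last restart.* Let $T_k<n\le T_{k+1}$, and let $j^*\le k$ be the index of the last coin that landed heads. Then
$$\Pr(j^*=j)=\frac1j\prod_{i=j+1}^k\Big(1-\frac1i\Big)=\frac1k .$$
The event $\{j^*=j\}$ depends only on coins $j,\dots,k$, so it is independent of the history $h$ at time $T_j$. Suppose $j^*=j<k$ and $h$ contains a violation. Then FBR runs $\phi_{h,j}$ from round $T_j+1$ through round $n$. Moreover $n-T_j\ge N_{h,j}$ and $T_j/n\le1/j$.

(a) Let the opponent be $B_i$, and let $r_j$ be the probability that it has committed no violation by time $T_j$. Then $r_j\to0$. In the situation just described, with $j\ge i$, the conditional expectation of $\bar\ell_n$ is within $2/j$ of $y(B_i)$. In all other cases it is within 1. Hence
$$\|\gamma_n(F,B_i)-y(B_i)\|\le\frac1k\Big(i+\sum_{j<k}\big(\tfrac2j+r_j\big)\Big)\longrightarrow0.$$

(b) Let the opponent be arbitrary. If $j^*=j<k$ and $h$ contains a violation, Lemma 1 shows that the conditional expectation of $\psi(\bar\ell_n)$ is at least $-3/j$. If $j^*=j<k$ and $h$ contains none, FBR uses only the Script and the Guard through round $n$. The Guard's rounds contribute nonnegatively in expectation. If $j^*=k$, we use $\psi\ge-2$. Altogether,
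$$\psi(\gamma_n(F,B))\ge-\frac1k\Big(2+\sum_{j<k}\frac3j\Big)-\frac{2(\log_2n+4)}n.$$
The right side does not depend on $B$ and tends to zero. $\square$

## D Proof of Theorem 2

Sums in this section run over $\mathcal P$. Since $\dot x\ge-x$, the share $x$ stays positive. Define
$$z_A:=\frac{p_A}{x},\qquad M:=\sum_A\sigma_Az_A,\qquad I:=\sum_A\sigma_A\eta_Az_A,\qquad g_A:=L(F,p)-L(A,p).$$
Then $0\le I\le M$, and (3) gives $\dot z_A=z_Ag_A$. By Theorem 1(a),
$$g_A=x\Big(-\zeta_A+\sum_Bz_B\Delta(A,B)\Big).$$
Inequalities (2), (5) and (6) now give
$$g_A\le x\big(-\zeta_A+(1+\lambda)I\big)\quad\text{for all }A,\tag{11}$$
$$g_A\le x\big(-\lambda\eta_A+\lambda I-(1-\lambda)\eta_AM\big)\quad\text{if }\eta_A>0.\tag{12}$$
Only algorithms with $\eta_A>0$ can have $\sigma_A>0$. Multiplying (12) by $\sigma_Az_A$ and summing yields the key inequality
$$\sum_A\sigma_Az_Ag_A\le-xI\big(\lambda+(1-2\lambda)M\big)=-(1-2\lambda)\,xI\,(\kappa+M).\tag{13}$$

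The left side of (13) is $\dot M$. Put $G(t):=\int_0^txI\,ds$. Dividing (13) by $\kappa+M$ and integrating gives
$$(1-2\lambda)G(t)\le\log\frac{\kappa+M(0)}{\kappa}\le\log\frac1{\kappa\epsilon}.$$
Here we used $\kappa+M(0)\le1+\sum_Az_A(0)=1/\epsilon$. Therefore, for all $t$,
$$e^{\lambda G(t)}\le(\kappa\epsilon)^{-\kappa},\qquad e^{(1+\lambda)G(t)}\le(\kappa\epsilon)^{-1-3\kappa}.\tag{14}$$

(a) By (11), $z_A(t)\le z_A(0)e^{(1+\lambda)G(t)}$. So
$$\frac1{x(t)}=1+\sum_Az_A(t)\le\frac1\epsilon(\kappa\epsilon)^{-1-3\kappa}.$$

(b) If $\eta_A>0$, then (12) and (14) give
$$z_A(t)\le z_A(0)(\kappa\epsilon)^{-\kappa}\exp\Big(-\lambda\eta_A\int_0^tx\,ds\Big).$$
Since $p_A=xz_A$, it follows that $\int_0^\infty\eta_Ap_A\,dt\le z_A(0)(\kappa\epsilon)^{-\kappa}/\lambda$.

Next, $\frac{d}{dt}\log x=\bar L(p)-L(F,p)$ and $L(F,p)=\sum_A\eta_Ap_A$. Hence for all $t$,
$$\int_0^t\bar L\,ds\le\log\frac1\epsilon+\sum_{A:\,\eta_A>0}\int_0^\infty\eta_Ap_A\,ds\le\log\frac1\epsilon+\frac{\kappa^{-\kappa}}{\lambda}\epsilon^{-1-\kappa}.$$
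Finally $\kappa^{-\kappa}\le e^{1/e}<3/2$ and $\log(1/\epsilon)\le\epsilon^{-1-\kappa}/(3\lambda)$. This proves (b).

(c) By (11), each $z_A(t)e^{-(1+\lambda)G(t)}$ is nonincreasing, and $G$ increases to a finite limit. So each $z_A$ converges, and it is dominated by a fixed multiple of $z_A(0)$. Thus $z$, and hence $p$, converges in $\ell^1$. The mean loss converges to $\bar L(p^*)$, which is zero by (b).

If $\zeta_B>0$, then (11), (14) and (a) give $z_B\to0$. So every $B\in\mathcal P$ in the support of $p^*$ has $\zeta_B=0$, and then $\eta_B=0$ by (2). For such $B$, (4) gives $L(A,B)\ge0$ for all $A\in\mathcal P\cup\{F\}$. Also $L(A,F)\ge0$ for all such $A$, by Theorem 1(a) and (2). Thus $\bar L(p^*)$ is a sum of nonnegative terms, and each must vanish.

(d) We just showed that every surviving $B\in\mathcal P$ has $y(B)=(0,0)\in P(B)$. $\square$

## E Proof of Theorem 3

Keep the notation of Appendix D. Inequalities (11)–(13) hold at every population with $x>0$. The perturbation changes each $g_A$ by at most $\nu\epsilon/2\le\nu\epsilon/(2x)$. So (7) gives
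$$\dot z_A\le z_Ag_A+\frac\nu x\Big(q_A-\frac\epsilon2z_A\Big).\tag{15}$$
By (13) and (15), $\dot M\le(\nu/x)(1-\epsilon M/2)$. Since $M(0)\le1/\epsilon$, we have $M\le2/\epsilon$ at all times.

We next bound $x$ from below. By (11),
$$\bar L(p)-L(F,p)=-\sum_Ap_Ag_A\ge-(1+\lambda)xI\ge-\frac{8x}{3\epsilon}.$$
Also, (7) gives
$$\dot x\ge x\Big(\bar L(p)-L(F,p)-\tfrac32\nu\Big)+\nu\epsilon.\tag{16}$$
So $\dot x\ge\nu\epsilon-\frac32\nu x-8x^2/(3\epsilon)$, which is positive when $x\le\epsilon\sqrt\nu/3$. Hence $x\ge\epsilon\sqrt\nu/3$ at all times.

Let $Y:=\sum z_A$ and $Q:=\sum\eta_Ap_A$, with both sums over the algorithms that have $\eta_A\ge2\lambda$. For these, $\lambda I\le\lambda M\le(1-\lambda)\eta_AM$, so (12) gives $g_A\le-\lambda\eta_Ax$. By (15),
$$\dot Y\le-\lambda Q+\frac\nu x\le-\lambda Q+\frac{3\sqrt\nu}{\epsilon}.$$
Since $Y\ge0$ and $Y(0)\le1/\epsilon$, we obtain $\int_0^tQ\,ds\le(1+3t\sqrt\nu)/(\lambda\epsilon)$.

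Finally, $L(F,p)\le2\lambda+Q$. Dividing (16) by $x$ and integrating gives
$$\int_0^t\bar L\,ds\le\log\frac1\epsilon+\frac32\nu t+2\lambda t+\frac{1+3t\sqrt\nu}{\lambda\epsilon}.$$
The theorem follows from $\log(1/\epsilon)\le1/(\lambda\epsilon)$ and $\frac32\nu\le\sqrt\nu/(\lambda\epsilon)$. $\square$

## F Proof of Theorem 4

Let the actions be 0 (cooperate) and 1 (defect), with $R(a,b)=(2+a-2b)/3$. Then $\mu_E=2/3$, and the loss from playing $a$ against $b$ is $(2b-a)/3$.

Consider an algorithm that defects with probability $\alpha+\beta a$, where $a$ is its opponent's last action. If the opponent's expected defection frequency tends to $f$, its own tends to $\alpha+\beta f$. We use two such algorithms, both zero-determinant in the sense of Press and Dyson (2012).

- $B$ has $\alpha=1/6$ and $\beta=2/3$. Every outcome against it has $y_1=(1+f)/9$ and $y_2=(8f-1)/18$. So $y_1=\frac18+\frac14y_2$ and $y_1+y_2\ge\frac1{18}$. In particular $L(B,B)=1/6$.
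- $A_s$, for $0<s<1/6$, has $\alpha=3s/2$ and $\beta=1/2$. Every outcome against it has $y_1=s$.

Let $x$ be the share of $E$, and put $\zeta:=L(B,E)$.

*Case 1: $\zeta\le0$.* Use the pool $\{B\}$. Then $L(E,p)-L(B,p)\ge-p_B$, so $\dot p_B\ge-p_B^2$ and $\int_0^\infty p_B\,dt=\infty$. Also $\bar L\ge xp_B/18+p_B^2/6\ge p_B/18$. The total loss is infinite.

*Case 2: $\zeta>0$.* Choose a rational $s$ with $0<s<\min\{\zeta,1/6\}$. Use the pool $\{A,B\}$, where $A:=A_s$. Then
$$c_0:=L(E,B)-L(A,B)=(\zeta-s)/4>0.$$
All four losses within the pool are at least $s$. So (1) gives $\bar L\ge s(1-x)^2$.

Start from $z_A=z_B=z_0:=(1-\epsilon)/(2\epsilon)$. Use the time variable $\tau:=\int_0^tx$, and let primes denote derivatives in $\tau$. All algorithms have the same loss against $A$, and any two losses differ by at most 1. Therefore
$$(\log z_B)'\ge-1-z_B,\qquad(\log z_A)'\ge-1+c_0z_B .$$

For $\tau\le2$ and small $\epsilon$, we have $z_A\ge e^{-2}z_0\ge1$. So $x\le1/2$ and $\bar L\ge s/4$ throughout this period. If $\tau$ never reaches 2, the total loss is infinite.

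Otherwise, $u:=1/z_B$ satisfies $u'\le u+1$. So $u\le e/z_0+2\tau$ on $[0,1]$, and $\int_0^1z_B\,d\tau\ge\frac12\log(z_0/2)$. Hence
$$z_A\ge e^{-2}z_0(z_0/2)^{c_0/2}\quad\text{for }\tau\in[1,2].$$
Since $dt=(1+z_A+z_B)\,d\tau$, the period lasts at least $e^{-2}z_0(z_0/2)^{c_0/2}$ units of time. The total loss is therefore at least $C\epsilon^{-1-c_0/2}$ for some $C>0$. $\square$

## G Proof of Proposition 1

(a) Starting from $x=1$ gives $L(E,E)=0$. If $L(E,B)>L(B,B)$, then $x\to0$ from every small initial share, so $E$ fails.

Suppose $L(B,E)<0$. Then $L(E,B)>0$ by (1), and $\dot x<0$ when $x$ is just below 1. The dynamic is one-dimensional, so from an interior start $x$ converges. The limit is below 1, and success makes it positive. Zero mean loss at an interior point forces $L(B,B)=0<L(E,B)$, which we have already ruled out.

(b) Take three actions, with $R(1,1)=1$, $R(2,2)=R(3,3)=1/2$, and all other rewards zero. For $j\in\{2,3\}$, let $B^j$ open with $j$. It plays $j$ forever if its opponent also opened with $j$. Otherwise it mixes uniformly between 2 and 3 forever. It earns $1/2$ against itself.

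For one of the two values of $j$, the entrant opens with $j$ with probability at most $1/2$. It then earns at most $3/8$ against $B^j$ in the long run, contradicting (a).

(c) In the same game, each fixed sequence in $\{2,3\}^{\mathbb N}$ is recoverable and earns $1/2$ against itself. Draw the sequence uniformly at random. By the strong law for martingales, the entrant's average reward has upper limit at most $1/4$ almost surely. By Fubini's theorem and Fatou's lemma, the same bound holds for its expected average reward against some fixed sequence. This contradicts (a).

(d) Take a $3\times3$ game with diagonal rewards $(1,\frac14)$, $(\frac14,1)$ and $(\frac34,\frac34)$, and zeros elsewhere. Measure losses from the efficient fitness $3/4$. Then (1) holds for both notions of fitness, so (a) applies.

By (a), the entrant must do as well against "always 1" as that algorithm does against itself. So as Column it must answer a constant 1 by playing 1 with expected frequency tending to one. Likewise, as Row it must answer a constant 2 by playing 2.

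Now let $H$ play 1 as Row and 2 as Column. It earns 1 against the entrant in both roles. So $L(H,E)=-1/4$, contradicting (a). $\square$
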